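\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ESF}{\mathrm{ESF}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\numberwithin{equation}{section}

\begin{document}

\title[The Ewens sampling formula after a soft sweep]{The exact range of the Ewens sampling formula after a soft selective sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}

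\keywords{Soft selective sweep; birth and death process with competition; Ewens sampling formula; total variation; Chinese restaurant process}
\subjclass[2020]{92D25, 92D15, 60J27, 60J80, 60C05.}

\begin{abstract}
When a beneficial allele is produced repeatedly by mutation, several independent copies may take part in its fixation. Their family sizes are classically described by the Ewens sampling formula. For a birth and death model with competition and carrying capacity $K$, we give a necessary and sufficient condition, in terms of the mutation probabilities, the sample size and the sampling time, for this description to hold in total variation. At the end of the sweep, if the scaled mutation rate $\theta$ lies between the orders $1$ and $K/\log K$, the critical sample size is $K/(\sqrt\theta\log K)$. For $1\ll\theta\ll K/\log K$ we compute the limit of the distance across this threshold. For $\theta\to\infty$ we also find the scale and the limit law of the oldest families, including the effect of back mutations.
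\end{abstract}

\maketitle

\section*{Introduction}

A beneficial allele need not owe its success to a single mutation. If it is produced often enough, new copies appear while the first ones are still rare, and several of them still have descendants once the allele has spread. Such soft sweeps \cite{HP05,PH06} have been reported in many organisms \cite{MP13}. Their most direct trace is the partition of a sample of carriers according to mutational origin. The standard model for this partition is the Ewens sampling formula \cite{Ewens}, and it is natural to ask how large a sample can be, and how late it can be taken, before the formula fails.

We answer this question in the individual-based setting of Fournier and M\'el\'eard \cite{FM} and Champagnat \cite{Champagnat}, where competition regulates the population size around a value of order $K$. The answer is a necessary and sufficient condition in total variation. It covers all vanishing mutation probabilities above the rare mutation regime of \cite{Champagnat}, and all sampling times that are subexponential in $K$. We then describe the transition at the threshold, and the oldest families of the whole population.

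Pennings and Hermisson \cite{PH06} obtained the Ewens formula as a leading-order approximation for samples of fixed size in a Wright--Fisher population. Hermisson and Pfaffelhuber \cite{HPf} studied these sweeps rigorously in the diffusion setting. The work closest to ours is that of Smadi \cite{Smadi}, whose model we use. Her Theorem~2 concerns the frequencies of the families, ordered by age, at a time $o(K)$ after the end of the sweep. With $\mu$ the mutation probability, these frequencies converge to $(1,0,0,\dots)$ if $K\mu\log K\to0$ (a result of \cite{Champagnat}), to a GEM sequence if $K\mu$ has a positive limit, and to $(0,0,\dots)$ if $K\mu$ grows as a power of $K$. The second statement determines the law of samples of fixed size. The third gives neither a sampling formula nor the order of magnitude of the families. Later results on power law mutation rates \cite{CMT,CKS} and on sweep curves \cite{BHTW} describe the sizes of the types on a logarithmic scale, rather than the families within a type. For samples of growing size $n$, Gan and Ross \cite{GR} proved the Ewens approximation in total variation in a stationary neutral Wright--Fisher population of size $N$, when $n\ll N^{1/6}(\log N)^{-1/2}$, and asked for the sharp threshold. We solve the corresponding problem for soft sweeps; our results do not apply to their model.

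Section~\ref{s:model} defines the model, Section~\ref{s:results} contains the results, and Section~\ref{s:disc} discusses them. In Section~\ref{s:crp} we represent the sample exactly by a Chinese restaurant process in a random environment, and compare such restaurants with the Ewens formula. Section~\ref{s:phases} gives the estimates on the population sizes. The theorems are proved in Sections~\ref{s:p1} to~\ref{s:p3}, and some standard facts are collected in the Appendix.

\section{Model}\label{s:model}

Individuals are haploid, reproduce asexually, and carry an allele $A$ or $a$. Let $Y(t)$ and $X(t)$ be the numbers of $A$- and $a$-individuals at time $t$. An individual of type $\alpha$ gives birth at rate $f_\alpha>0$ and dies at rate
\[
D_\alpha+C_{\alpha,A}Y/K+C_{\alpha,a}X/K,
\]
where all coefficients are nonnegative and $C_{\alpha,\alpha}>0$. The child of an $A$-individual is of type $a$ with probability $\mu=\mu_K$. The child of an $a$-individual is of type $A$ with probability $\nu=\nu_K\ge0$. With $\bar\alpha$ the allele other than $\alpha$, the equilibrium densities and invasion fitnesses are
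\[
\bar n_\alpha=\frac{f_\alpha-D_\alpha}{C_{\alpha,\alpha}},\qquad
S_{\alpha\bar\alpha}=f_\alpha-D_\alpha-C_{\alpha,\bar\alpha}\bar n_{\bar\alpha}.
\]
As in \cite{Smadi}, we suppose throughout that
\begin{equation}\label{cond}
\bar n_A>0,\quad \bar n_a>0,\quad S_{Aa}<0<S_{aA},\qquad (Y(0),X(0))=(\lfloor\bar n_AK\rfloor,1).
\end{equation}
This forces $C_{A,a}>0$. It also implies (see \cite{Champagnat}) that the equilibrium $(0,\bar n_a)$ of the system
\begin{equation}\label{LV}
\dot y=(f_A-D_A-C_{A,A}y-C_{A,a}x)y,\qquad \dot x=(f_a-D_a-C_{a,A}y-C_{a,a}x)x
\end{equation}
is asymptotically stable and attracts the open positive quadrant. Our only other hypothesis on the population is the following one, which is in force in the whole paper.

\begin{ass}\label{ass}
As $K\to\infty$, we have $\mu\to0$, $\nu\to0$ and $\liminf K\mu\log K>0$.
\end{ass}

No relation between $\mu$ and $\nu$ is required. Assumption~\ref{ass} contains Assumptions 2 and 3 of \cite{Smadi}. Among vanishing mutation probabilities it excludes, up to subsequences, only the regime $K\mu\log K\to0$ of \cite{Champagnat}.

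The initial $a$-individual, and each $a$-individual born to an $A$-parent, founds a \emph{family}, which consists of the founder and its descendants through births without mutation. Let $U(t)$ count the $A$-individuals which have no ancestor of type $a$. The sweep ends at the extinction time $T_F$ of $U$. We put
\begin{equation}\label{deftheta}
b=f_a(1-\nu),\qquad \theta=\theta_K=\frac{f_A\mu\bar n_AK}{b},\qquad
\vt(t)=\frac{f_A\mu Y(t)}{b}.
\end{equation}
Thus $X$ increases at rate $b(X+\vt)$, and $\theta$ is the value of $\vt$ at the resident equilibrium.

\section{Results}\label{s:results}

We observe the population at time $\cT=T_F+t_K$, where $t_K\ge0$ is deterministic and $\log(1+t_K)=o(K)$. We sample $n=n_K\ge2$ individuals of type $a$ without replacement, where $\limsup n/K<\bar n_a$. With probability tending to one, $\cT$ is finite and $X(\cT)\ge n$ (Proposition~\ref{p:phases}). On the complementary event, the quantities below may be defined arbitrarily.

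The sizes of the families in the sample form a partition of the integer $n$. Let $d_K$ be the total variation distance between its law and the Ewens law $\ESF_n(\theta)$, which gives to the partition with $m_i$ parts of size $i$ the probability
\[
\frac{n!}{\theta(\theta+1)\cdots(\theta+n-1)}\prod_{i\ge1}\frac{\theta^{m_i}}{i^{m_i}\,m_i!}.
\]
With the convention $1/0=\infty$, set
\begin{equation}\label{deftau}
\tau=\min\Big\{1,\ \frac{\log K+t_K}{K},\ \frac1{K\mu\nu}\Big\},\qquad
\Gamma=n^2\tau\min\{1,\theta\tau\}.
\end{equation}
Up to extraction of subsequences, the next theorem decides in every case whether the Ewens formula holds.

\begin{theo}\label{t:threshold}\leavevmode
\begin{enumerate}
\item Suppose that $\liminf\theta>0$. Then $d_K\to0$ if and only if $\Gamma\to0$. If $\theta\to\infty$ and $\Gamma\to\infty$, then $d_K\to1$.
\item Suppose that $\theta\to0$. Then $d_K\to0$ if and only if $\theta\log(1+n\tau)\to0$.
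\end{enumerate}
\end{theo}

At the end of the sweep the criterion takes a simple form.

\begin{cor}
If $t_K=0$, $\liminf\theta>0$ and $\theta=O(K/\log K)$, then
\[
d_K\to0\iff n=o\Big(\frac{K}{\sqrt\theta\,\log K}\Big).
\]
\end{cor}

The critical sample size is therefore $K/\log K$ when $\mu$ is of order $1/K$, and $K^{1-\beta/2}/\log K$ when $\mu$ is of order $K^{\beta-1}$ with $0<\beta<1$. For $n$ fixed and $\mu$ of order $1/K$, Theorem~\ref{t:threshold} shows that the condition $t_K=o(K)$ of \cite{Smadi} is also necessary.

For large $\theta$ we can follow $d_K$ through the transition. Let $\Phi$ be the standard normal distribution function, and let
\[
\ell_K=\frac{\log K}{|S_{Aa}|}+t_K .
\]

\begin{theo}\label{t:profile}
Suppose that $\theta\to\infty$ and $\theta(\log K+t_K)/K\to0$. Then, for every sequence of sample sizes,
\[
d_K=2\Phi(\gamma_K/2)-1+o(1),
\]
where
\[
\gamma_K=\frac{f_a\,n\sqrt\theta}{K}\sqrt{\frac{n+2\theta}{n+\theta}}
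\left(\frac{C_{A,a}}{S_{aA}(f_A-D_A+S_{aA})}\log\frac{K}{n+\theta}+\frac{\ell_K}{\bar n_a}\right).
\]
\end{theo}

Our last result concerns the whole population. Let $P_i$ be the fraction of the $a$-population at time $\cT$ which belongs to the $i$th oldest surviving family. Define
\begin{equation}\label{deflambda}
\lambda=\frac{f_Af_a\mu\nu}{|S_{Aa}|},\qquad
u_K=\frac{f_a}{\bar n_aK}\int_0^{\ell_K}e^{-\lambda s}\,ds .
\end{equation}
Then $u_K\wedge1$ is of order $\tau$, and $Ku_K\to\infty$.

\begin{theo}\label{t:oldest}
Suppose that $\theta\to\infty$ and $\tau\to0$; the second condition holds whenever $t_K=o(K)$. Then, in the sense of finite-dimensional distributions,
\[
\frac{(P_1,P_2,\dots)}{1/\theta+u_K}\longrightarrow(E_1,E_2,\dots),
\]
where the $E_i$ are independent exponential variables of mean one.
\end{theo}

This gives the scale and the law behind the limit $(0,0,\dots)$ of \cite[Theorem 2(3)]{Smadi}, for all the mutation rates and times considered there.

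\begin{rem}
If $K\mu\to\lambda^{Aa}>0$ and $t_K=o(K)$, Theorem~\ref{t:threshold} with $n=2$ shows that two individuals belong to the same family with limiting probability $1/(1+\theta_\infty)$, where $\theta_\infty=f_A\bar n_A\lambda^{Aa}/f_a$. This agrees with a GEM law of parameter $\theta_\infty$. In the arXiv version of \cite{Smadi}, the GEM parameter is printed with the back mutation constant in place of $\lambda^{Aa}$, and the corollary on identity by descent has $2\theta_\infty$ in place of $\theta_\infty$.
\end{rem}

From now on, $c$ and $C$ are positive constants independent of $K$, and $u\asymp v$ means $cv\le u\le Cv$. The number $\eps>0$ is small and fixed, and $K$ is large. The constants $c,C$ may depend on $\eps$, but those implicit in $O(\eps)$ do not. We use the usual symbols $O_{\P}$ and $o_{\P}$, and say that an event holds with high probability if its probability tends to one.

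\section{Discussion}\label{s:disc}

\subsection{Large samples}
The Ewens formula would be exact if the supply of new mutants were constant. But this supply falls with the $A$-population, while genetic drift goes on removing small families. The proofs show that for $\theta$ bounded below, the failure of the formula is detected by the number of singletons. In Theorem~\ref{t:profile}, for bounded $\gamma_K$, their deficit is asymptotically $\gamma_K$ standard deviations. The second term of $\gamma_K$ comes from the time during which $A$ is rare. The first comes from the slight depletion of $A$ while $a$ is still growing exponentially. For power law mutation rates and $t_K=0$, the two terms have the same order at the threshold. The first depends explicitly on the competition coefficient $C_{A,a}$.

\subsection{Back mutations}
After the sweep, back mutations maintain a small $A$-population which founds new families, and existing families are diluted at rate $\lambda$. Suppose that $\mu$ and $\nu$ are of order $K^{\beta-1}$ and that $t_K=K^\alpha$, with $\alpha,\beta\in(0,1)$. By Theorem~\ref{t:oldest}, the oldest families have frequencies of order
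\[
K^{-\beta}+\min\{K^{\alpha-1},K^{1-2\beta}\}.
\]
For $\beta>1/2$, back mutations therefore change the family sizes within a time $o(K)$.

\subsection{Other regimes}
We do not treat mutation probabilities of order one, for which $a$ does not fix and the limiting dynamical system is different \cite{Smadi}. Outside the range of Theorem~\ref{t:profile}, we locate the threshold but do not compute the limit of $d_K$ at the threshold.

\section{A restaurant in a random environment}\label{s:crp}

\subsection{Exact representation}
Given $\vt_1,\dots,\vt_n\ge0$, put $w_j=\vt_j+j-1$, and $p_j=\vt_j/w_j$ for $j\ge2$. In the \emph{restaurant with environment} $(\vt_j)$, customer $1$ opens a table. Customer $j\ge2$ opens a new table with probability $p_j$, and joins a given table with $i$ occupants with probability $i/w_j$. Tables are listed in their order of opening. If $\vt_j\equiv\theta$, the partition of the customers is exchangeable and the table sizes have law $\ESF_n(\theta)$ \cite{Hoppe,ABT}.

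We trace the lineages of the sample conditionally on the population sizes, as in \cite{PH06}. The link between such lineages and urn schemes is classical for a constant mutation parameter \cite{Hoppe,DT}. Let $\cG$ be the $\sigma$-field generated by the whole trajectory of $(U,Y,X)$. At a birth time $s$, that is, a time at which $X$ increases, set
\[
\beta_s=\frac1{(X(s-)+1)(X(s-)+\vt(s))}.
\]
For an interval $I$, the symbol $\sum_I$ denotes a sum over the birth times $s\in I$.

Given $\cG$, we construct a chain $L$ backwards in time from $L(\cT)=n$. It moves only at birth times. If $L(s)=j$, then $L(s-)=j-1$ with probability
\begin{equation}\label{jump}
j\,(\vt(s)+j-1)\,\beta_s,
\end{equation}
and $L(s-)=j$ otherwise. In the first case we say that \emph{step} $j$ occurs at time $s_j=s$, and we put $\vt_j=\vt(s)$. The probability \eqref{jump} equals one when $j=X(s)$, so $L\le X$. In particular $L(0)\le1$, and if $L(0)=1$ we put $s_1=0$ and $\vt_1=\vt(0)$. Note that $s_j\le t$ if and only if $j\le L(t)$. Let $\cE$ be the $\sigma$-field generated by $\cG$ and $L$.

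\begin{pro}\label{p:rep}
Let $n\le X(\cT)$ be $\cG$-measurable. Given $\cG$, the family sizes in the sample, listed from the oldest family to the youngest, are distributed as the table sizes of the restaurant with the random environment $(\vt_j)$.
\end{pro}

\begin{proof}
The triple $(U,Y,X)$ is itself a Markov process. Given its trajectory, the families result from independent choices at the jumps of $X$. At a downward jump, a uniformly chosen individual dies. At a jump from $m$ to $m+1$, the newborn founds a family with probability $\vt/(m+\vt)$, and otherwise has a uniformly chosen parent of type $a$.

For $j\le X(s)$, let $Q_j(s)$ be the conditional law of the ordered family sizes in a uniform sample of size $j$ at time $s$. Let $\mathcal K_j^v$ be the kernel which seats customer $j$ when $\vt_j=v$. A death does not change $Q_j$. At a birth, the newborn is sampled with probability $j/(m+1)$. It is then the founder of the youngest family with probability $\vt/(m+\vt)$, and the child of each of the other $j-1$ sampled individuals with probability $1/(m+\vt)$. In the remaining case we replace it by its parent, and obtain a uniform sample of size $j$ of the previous population. Hence, with $\pi$ the probability \eqref{jump},
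\[
Q_j(s)=(1-\pi)\,Q_j(s-)+\pi\,Q_{j-1}(s-)\mathcal K_j^{\vt(s)}.
\]
Iterating this identity from time $\cT$ down to time $0$ gives the result.
\end{proof}

We identify the sample with this restaurant, and use two compensation rules repeatedly.
\begin{itemize}
\item[(R1)] Given $\cG$, and backwards in time, $\sum_{j:s_j\in I}\varphi(j,s_j)$ has compensator
\[
\sum\nolimits_I L(s)\,(\vt(s)+L(s)-1)\,\beta_s\,\varphi(L(s),s).
\]
Here $\varphi(j,s)$ may also depend on the restriction of $L$ to $[s,\cT]$.
\item[(R2)] Forwards in time, for predictable $\psi$ and as long as $Y>0$, $\sum_{(0,t]}\beta_s\psi(s)$ has compensator $b\int_0^t\psi(s)(X(s)+1)^{-1}ds$.
\end{itemize}
In both cases, if the terms of the sum are bounded in absolute value by $\eta$, the compensated sum is a martingale whose variance is at most $\eta$ times the expected sum of their absolute values.

\subsection{Comparison with the Ewens formula}
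In this subsection the environment is deterministic. Let $M_i(j)$ be the number of tables with $i$ occupants after $j$ customers, and let $\Pi_j=(M_i(j))_{i\ge1}$. For $j\geq2$, put
\[
W_j=\theta+j-1,\qquad q_j=\frac\theta{W_j},\qquad \chi_j=1+\frac{\theta}{\theta+j-2}\in(1,2].
\]
By \eqref{watterson}, the mean and variance of $M_1(j)$ under $\ESF_j(\theta)$ are
\begin{equation}\label{sigma}
e_j=jq_j,\qquad \sigma_j^2=\frac{\chi_j\,\theta j(j-1)}{W_j^2}=\chi_j\,jq_j(1-q_j),
\end{equation}
and $e_1=1$. Note that $\sigma_j\le C\sigma_n$ for $j\le n$. We measure the perturbation at step $j\ge2$ by
\[
\delta_j=\frac{\chi_j(q_j-p_j)}{\sigma_j}.
\]
Since $q_j-p_j=(\theta-\vt_j)(j-1)/(W_jw_j)$, we have
\begin{equation}\label{vj}
jw_j\delta_j=v_j\Big(1-\frac{\vt_j}\theta\Big),\qquad\text{where}\quad v_j=\sqrt{\chi_j\theta j(j-1)}\le j\sqrt{2\theta}.
\end{equation}
All sums involving $\delta_j$ or $p_j$ are over $j\ge2$.

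\begin{lem}\label{l:crp}
In the restaurant with environment $(\vt_j)$, the following hold.
\begin{enumerate}
\item The total variation distance between the law of $\Pi_n$ and $\ESF_n(\theta)$ is at most $\frac12\sum_{j\le n}|\delta_j|$, and at most $\sum_{j\le n}|p_j-q_j|$.
\item The deficit of singletons $\cD=e_n-\E M_1(n)$ equals $\sum_{j\le n}\sigma_j\delta_j\prod_{i=j+1}^n(1-1/w_i)$.
\item $\Var M_1(n)\le2\min\{1\vee\max_j\vt_j,\ n-\E M_1(n)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The second bound follows by coupling the two restaurants. For the first, we replace the transitions one at a time, in the manner of Lindeberg. Take the constant environment $\theta$ as reference measure. Let $\xi_j$ indicate that customer $j$ opens a table, and $\zeta_j$ that this customer joins a table with one occupant. Then $\xi_j$ is independent of $\Pi_{j-1}$, and by exchangeability
\begin{equation}\label{exch}
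\E[\xi_j\mid\Pi_j]=M_1(j)/j,\qquad \E[\zeta_j\mid\Pi_j]=2M_2(j)/j .
\end{equation}
By \eqref{sigma}, the $j$th transition in the environment $(\vt_j)$ has density $1-j\delta_j(\xi_j-q_j)/\sigma_j$ with respect to the reference transition. So the density $\rho_j$ of the law of $\Pi_j$ with respect to $\ESF_j(\theta)$ satisfies $\rho_j=\mathcal A_j\rho_{j-1}$, where
\begin{equation}\label{defA}
\mathcal A_j\rho=\E\Big[\rho(\Pi_{j-1})\Big(1-\frac{j\delta_j}{\sigma_j}(\xi_j-q_j)\Big)\Bigm|\Pi_j\Big].
\end{equation}
The operator $\mathcal A_j$ is an $L^1$ contraction, and $\mathcal A_j1=1-\delta_j(M_1(j)-e_j)/\sigma_j$ by \eqref{exch}. Hence $\|\rho_j-1\|_1\le\|\rho_{j-1}-1\|_1+|\delta_j|$.

(2) Return to the environment $(\vt_j)$. Given the past, $\iota_j=M_1(j)-M_1(j-1)$ equals $1$ with probability $\vt_j/w_j$, equals $-1$ with probability $M_1(j-1)/w_j$, and vanishes otherwise. Thus
\begin{equation}\label{meanrec}
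\E M_1(j)=(1-1/w_j)\,\E M_1(j-1)+\vt_j/w_j .
\end{equation}
Subtracting this from the same identity for the constant environment, we find that the deficit $\cD_j$ after $j$ customers satisfies
\[
\cD_j-\Big(1-\frac1{w_j}\Big)\cD_{j-1}=\frac{(\theta-\vt_j)(j-1+e_{j-1})}{W_jw_j}=\chi_j(q_j-p_j)=\sigma_j\delta_j .
\]

(3) Let $\bar\vt=1\vee\max_j\vt_j$. By \eqref{meanrec}, $\E M_1(j)\le\bar\vt$ for all $j$. We have
\[
\Var M_1(j)=(1-1/w_j)^2\Var M_1(j-1)+\E\Var(\iota_j\mid\Pi_{j-1}).
\]
The last term is at most $\E\iota_j^2\le2\bar\vt/w_j$, which gives the first bound by induction. It is also at most $\E(1-\iota_j)^2\le2\E(1-\iota_j)$, which gives the second by summation.
\end{proof}

When the perturbation is concentrated on the last customers, the density $\rho_n$ can be identified. Fix a smooth function $\psi$ with compact support and values in $[0,1]$, equal to $1$ on $[-1,1]$. For $A\ge1$ let
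\[
\phi_A(\gamma,z)=\psi\big((z+\gamma)/A\big)\,e^{-\gamma z-\gamma^2/2},\qquad Z=\frac{M_1(n)-e_n}{\sigma_n}.
\]

\begin{lem}\label{l:lan}
Let $\theta\ge1$, $n\ge8$ and $n/2\le n'\le n$. Suppose that $\sum_{j\le n}|\delta_j|\le B$, and put $\gamma=\sum_{n'<j\le n}\delta_j$. Then, in $L^1(\ESF_n(\theta))$,
\[
\|\rho_n-\phi_A(\gamma,Z)\|_1\le\sum_{j\le n'}|\delta_j|+\frac C{A^2}+C_{A,B}\Big(\frac{n-n'}n+\frac1{\sigma_n}\Big),
\]
where $C$ is absolute. Moreover, if $\theta\geq1$ and $\sigma_n\to\infty$, then $Z$ is asymptotically standard normal under $\ESF_n(\theta)$.
\end{lem}

\begin{proof}
We work under the reference measure, with $n'\le j\le n$. Put
\[
Z_j=\frac{M_1(j)-e_j}{\sigma_n},\qquad \omega=\frac{n-n'}n+\frac1{\sigma_n}.
\]
By \eqref{sigma}, $\sigma_j\asymp\sigma_n$ and $\sigma_j/\sigma_n=1+O(\omega)$. The increment $I_j=\sigma_n(Z_j-Z_{j-1})$ equals $(\xi_j-q_j)-(\zeta_j-\E\zeta_j)$. Since $\E\zeta_j=e_{j-1}/W_j\le Cq_j(1-q_j)$, we have
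\begin{equation}\label{lan1}
\E I_j^2\le C\sigma_n^2/n.
\end{equation}
As $j\le W_j$, formula \eqref{watterson} gives $\E[M_2(j)(M_2(j)-1)]\le(\E M_2(j))^2$, so that $\Var M_2(j)\le\E M_2(j)\le\sigma_j^2$. By \eqref{exch}, for every affine function $F$ of $(\xi_j,\zeta_j)$ with bounded coefficients,
\begin{equation}\label{lan2}
\big\|\E[F\mid\Pi_j]-\E F\big\|_1\le C\sigma_n/n .
\end{equation}
This applies to $I_j$. It also applies to $(\xi_j-q_j)I_j$, because $\xi_j^2=\xi_j$ and $\xi_j\zeta_j=0$. Furthermore, by the independence of $\xi_j$ and $\Pi_{j-1}$, and by \eqref{exch},
\begin{equation}\label{lan3}
\E[(\xi_j-q_j)I_j]=\E[(\xi_j-q_j)(M_1(j)-e_j)]=\sigma_j^2/j .
\end{equation}

Let $g$ be smooth with compact support. Insert the expansion
\[
g(Z_{j-1})=g(Z_j)-g'(Z_j)I_j/\sigma_n+O(I_j^2/\sigma_n^2)
\]
and use \eqref{exch} and \eqref{lan1}--\eqref{lan3}. With errors measured in $L^1$, we obtain
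\begin{align}
\E[g(Z_{j-1})\mid\Pi_j]&=g(Z_j)+O(1/n),\notag\\
\frac j{\sigma_j}\E[g(Z_{j-1})(\xi_j-q_j)\mid\Pi_j]&=\frac{\sigma_n}{\sigma_j}Z_jg(Z_j)-\frac{\sigma_j}{\sigma_n}g'(Z_j)+O(1/\sigma_n).\label{stein}
\end{align}
By \eqref{defA} it follows that
\[
\mathcal A_j\big[g(Z_{j-1})\big]=g(Z_j)+\delta_j\big(g'(Z_j)-Z_jg(Z_j)\big)+O(1/n+|\delta_j|\omega).
\]
Now $\partial_\gamma\phi_A=\partial_z\phi_A-z\phi_A$, and $\delta_j^2\le C|\delta_j|\omega$ because $|\delta_j|\le2/\sigma_j$. So, uniformly for $|\gamma'|\le B$,
\[
\big\|\mathcal A_j[\phi_A(\gamma',Z_{j-1})]-\phi_A(\gamma'+\delta_j,Z_j)\big\|_1\le C_{A,B}(1/n+|\delta_j|\omega).
\]
We sum these errors over $n'<j\le n$, using that each $\mathcal A_j$ is a contraction. At the start, $\|\rho_{n'}-1\|_1\le\sum_{j\le n'}|\delta_j|$, and $\|1-\phi_A(0,Z_{n'})\|_1\le C/A^2$ by Chebyshev's inequality. This proves the bound.

Finally, the left side of \eqref{stein} has mean zero. Taking $j=n$, we get $\E[g'(Z)-Zg(Z)]\to0$ for every such $g$. The variables $Z$ are tight, and this identity of Stein characterizes the standard normal law.
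\end{proof}

\section{The three phases of the sweep}\label{s:phases}

We use the decomposition of \cite{Champagnat} into a growth phase, a deterministic phase and a final phase. Write $x=X/K$, $y=Y/K$ and $V=Y-\bar n_AK$, so that $1-\vt/\theta=-V/(\bar n_AK)$. With $\cL$ the generator of the population process,
\begin{equation}\label{drifts}
\cL X=rX+b\vt,\qquad \cL V=-C_{A,A}yV-C_{A,a}yX-b\vt+f_a\nu X,
\end{equation}
where $r=S_{aA}-f_a\nu-C_{a,A}V/K-C_{a,a}x$.

\subsection{The first phase}
Put
\[
B_0=1+\frac{4C_{A,a}\bar n_A}{S_{aA}},\qquad
\kappa=\frac{C_{A,a}\bar n_A}{f_A-D_A+S_{aA}},\qquad
l_K=\Big(1+\frac1\theta\Big)\log\frac1\mu,
\]
and
\[
T_1=\inf\{t\ge0:\ X(t)\ge\eps K\ \text{ or }\ |V(t)|\ge(B_0+1)\eps K\}.
\]
Up to $T_1$ we have $y=\bar n_A+O(\eps)\in[\bar n_A/2,2\bar n_A]$ and $r=S_{aA}+O(\eps)\ge S_{aA}/2$. By Assumption~\ref{ass}, $l_K\le C\log^2K$. If $\theta\ge c$, then
\begin{equation}\label{small}
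l_K\le C\log K,\qquad \theta l_K/K\to0,\qquad l_K\sqrt{\theta/K}\le C\sqrt\mu\,\log(1/\mu)\to0 .
\end{equation}

Let $r_+$ and $r_-$ be the rates of the upward and downward jumps of $X$. Before $T_1$, we have $r_+-r_-\ge c(X+\theta)$ and $r_++r_-\le C(X+\theta)$. So there is a constant $N_0\ge2$ such that for all $N\ge N_0$,
\[
\frac{r_+}{X+N+1}-\frac{r_-}{X+N-1}\ge c\,\frac{X+\theta}{X+N}.
\]
Consequently, before $T_1$ and for $N\ge N_0$,
\begin{equation}\label{lyap}
\cL\log(X+N)\ge c\,\frac{X+\theta}{X+N},\qquad \cL\frac1{X+N}\le-c\,\frac{X+\theta}{(X+N)^2}.
\end{equation}

\begin{lem}\label{l:first}
There are a constant $B_1$, independent of $\eps$, and a process $R\ge0$ such that on $[0,T_1]$
\begin{equation}\label{Vbounds}
V\le R,\qquad -V\le B_0X+R,\qquad |V+\kappa X|\le B_1(\eps X+\theta)+R .
\end{equation}
Moreover $R(T_1)=o_{\P}(K)$, and
\begin{equation}\label{firstmom}
\E T_1\le Cl_K,\qquad \E\int_0^{T_1}X\,ds\le CK,\qquad \E\int_0^{T_1}R\,ds\le C\sqrt K\,l_K .
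\end{equation}
\end{lem}

\begin{proof}
Dynkin's formula for $\log(X+\theta+N_0)$, together with \eqref{lyap}, gives the bound on $\E T_1$. Dynkin's formula for $X$ gives the second bound in \eqref{firstmom}.

Let $R$ be the sum of the positive parts of the four processes
\[
V,\qquad -V-B_0X,\qquad \pm(V+\kappa X)-B_1(\eps X+\theta).
\]
Then \eqref{Vbounds} holds. We claim that each of these processes, say $H$, satisfies $\cL H\le-C_{A,A}yH$ when $H>0$, before $T_1$. For the first, use \eqref{drifts} and $C_{A,a}y\ge f_a\nu$. For the second, use $B_0\ge1$, $B_0r\ge C_{A,a}y$ and $V\le-H$. For the last two, write
\[
\cL(V+\kappa X)=-C_{A,A}y(V+\kappa X)+\big[(C_{A,A}\kappa-C_{A,a})y+\kappa r+f_a\nu\big]X+(\kappa-1)b\vt .
\]
By the choice of $\kappa$, the bracket is $O(\eps)$. Since $\cL X\ge0$, the claim follows if $B_1$ is large enough.

The jumps of $H$ are bounded and occur at rate at most $CK$. Therefore
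\[
\cL(H^+)^2\le2H^+\cL H+CK\le-c(H^+)^2+CK.
\]
As $H(0)\le C$, we get
\[
\E\,H^+(T_1)^2+c\,\E\int_0^{T_1}(H^+)^2ds\le CKl_K .
\]
This gives $R(T_1)=o_{\P}(K)$ and, by the Cauchy--Schwarz inequality, the last bound in \eqref{firstmom}.
\end{proof}

For $N\in[1,\infty]$ and a stopping time $T\le T_1$, define
\[
\Lambda(N,T)=\frac1K\sum\nolimits_{(0,T]}\beta_s\,(N\wedge X(s))\,|V(s)|,
\qquad
\Lambda^+=\frac1K\sum\nolimits_{(0,T_1]}\beta_s\,X(s)\,V(s)^+ .
\]
Rule (R2) and Lemma~\ref{l:first} give
\begin{equation}\label{Lambda}
\E\Lambda(N,T)\le\frac CK\,\E\int_0^T(N\wedge X)\,ds+\frac{Cl_K}{\sqrt K},\qquad \E\Lambda^+\le\frac{Cl_K}{\sqrt K}.
\end{equation}

\subsection{The second and third phases}
For $s\le\cT$, let $h(s)=\prod(1-\beta_{s'}\vt(s'))$, where the product is over the birth times $s'\in(s,\cT]$.

\begin{pro}\label{p:phases}
There are a constant $t_\eps$ and an event $\Omega_K\in\cG$, with $\P(\Omega_K)\to1$, on which the following hold with $T_2=T_1+t_\eps$.
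\begin{enumerate}
\item[(a)] $X(T_1)=\lceil\eps K\rceil$, $T_F>T_2$ and $\cT-T_2=(1+O(\eps))\ell_K$.
\item[(b)] $c\theta\le\vt\le2\theta$ on $[0,T_2]$, and $\vt\le\theta$ on $[T_1,\cT]$.
\item[(c)] $X\asymp K$ on $[T_1,T_2]$, and $\sum_{(T_1,T_2]}\beta_s\le C/K$.
\item[(d)] $\vt=O(\eps)\theta$ and $x=\bar n_a+O(\eps)$ on $[T_2,\cT]$. For all $T_2\le t\le t'\le\cT$,
\begin{align*}
\sum\nolimits_{(t,t']}\beta_s&=\frac{f_a}{\bar n_aK}\big((1+O(\eps))(t'-t)+O(\eps)\big),\\
\sum\nolimits_{(t,t']}\beta_s\vt(s)&=(1+O(\eps))\lambda(t'-t)+O(\mu).
\end{align*}
\item[(e)] $h(s)=\exp\{-(1+O(\eps))\lambda(\cT-s)+o(1)\}$ uniformly on $[T_2,\cT]$, and
\[
\sum\nolimits_{(T_2,\cT]}\beta_sh(s)=(1+O(\eps))u_K .
\]
\end{enumerate}
\end{pro}

\begin{proof}
By Lemma~\ref{l:first}, with high probability $X(T_1)=\lceil\eps K\rceil$ and
\[
-(B_0+1)\eps\le V(T_1)/K\le-\kappa\eps/2 .
\]
Consider the solutions of \eqref{LV} with $x(0)=\eps$ and $y(0)-\bar n_A$ in this interval. There is $t_\eps$ such that all of them are within $\eps/8$ of $(0,\bar n_a)$ at time $t_\eps$. Up to that time they stay in a compact subset of $(0,\bar n_A)\times(0,\infty)$.

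The mutation terms change the drift of $(y,x)$ by $o(1)$. By the law of large numbers for density dependent processes \cite[Chapter 11, Theorem 2.1]{EK}, $(y,x)$ therefore follows such a solution on $[T_1,T_2]$, up to a uniform error $o_{\P}(1)$. The number of births on this interval is at most $CK$ with high probability. This proves (c), and (b) up to time $T_2$.

Births without mutation and deaths of $A$-individuals contribute no drift to $U/Y$, so $\cL(U/Y)\ge-f_a\nu X/Y$ while $Y\ge2$. Stop the process at $T_2$, or earlier if it violates the bounds just obtained. By \eqref{firstmom}, $1-U/Y$ then has expectation at most $C\nu$. Hence $U(T_2)\asymp K$ with high probability.

After $T_2$, we stop the process when it leaves the box
\[
y\le\eps,\qquad|x-\bar n_a|\le B_2\eps,\qquad\text{where } B_2=1+4C_{a,A}/C_{a,a}.
\]
In this box,
\begin{equation}\label{box}
\cL Y=-(|S_{Aa}|+O(\eps))Y+f_a\nu X,\qquad \cL X=\big(C_{a,a}(\bar n_a-x)-C_{a,A}y\big)X+o(K).
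\end{equation}
If $y\ge\eps/2$, then $\cL Y\le-cK$. If $|x-\bar n_a|\ge B_2\eps/2$, then $\cL X$ points towards $\bar n_aK$ and has modulus at least $cK$. To leave the box, a coordinate must cross the outer half of its range against this drift, during some interval $[t,t']$. Its martingale part then moves by at least $cK(1+t'-t)$. By Lemma~\ref{l:exp}, with high probability this does not happen before $T_2+e^{cK}$.

In the box, $U$ has individual birth rate $f_A+o(1)$ and individual death rate $f_A+|S_{Aa}|+O(\eps)$. Comparison with two linear birth and death processes and \eqref{ext} give $T_F-T_2=(1+O(\eps))\log K/|S_{Aa}|$ with high probability. In particular $\cT\le T_2+e^{cK}$. This proves (a), the rest of (b), and the first assertions of (d).

The bracket of the martingale part of $Y$ grows at rate at most $C(Y+\nu K)$. Hence \eqref{box} and Lemma~\ref{l:exp}, with $\eta$ small, give for all $T_2\le t\le t'\le\cT$
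\[
|S_{Aa}|\int_t^{t'}Y\,ds=(1+O(\eps))f_a\bar n_a\nu K(t'-t)+O(K).
\]
The processes $K^2\sum\beta_s$ and $(K/\mu)\sum\beta_s\vt(s)$ have bounded jumps. Their compensators grow at the respective rates $(1+O(\eps))f_aK/\bar n_a$ and $(1+O(\eps))f_AY/\bar n_a$. Their brackets grow at most $C$ times as fast. Two more applications of Lemma~\ref{l:exp} prove (d).

The first part of (e) follows from (d), since $\beta_s\vt(s)\le C/K$. For the second part, cut $(T_2,\cT]$ into intervals of length one and a remainder, and use (a), (d), $\lambda\to0$ and $Ku_K\to\infty$. Note that multiplying $\lambda$ and $\ell_K$ by factors $1+O(\eps)$ multiplies $u_K$ by $1+O(\eps)$.
\end{proof}

In the remaining sections we work on $\Omega_K$, and we pass to subsequences when convenient. We write $\bar\tau=(\log K+t_K)/K$, so that
\begin{equation}\label{clock}
\sum\nolimits_{(T_1,\cT]}\beta_s\asymp\sum\nolimits_{(T_2,\cT]}\beta_s\asymp\bar\tau .
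\end{equation}
The Ewens laws are consistent under subsampling. Hence reducing $n$ cannot increase $d_K$, up to an error $o(1)$.

\section{Proof of Theorem \ref{t:threshold}}\label{s:p1}

\subsection{Sufficiency in point (1)}
Let $\theta\ge c$. By (R1), \eqref{vj} and $L\le n\wedge X$,
\[
\E\Big[\sum_{j\le n}|\delta_j|\Bigm|\cG\Big]\le C\sqrt\theta\,\Lambda(n,T_1)+Cn\sqrt\theta\sum\nolimits_{(T_1,\cT]}\beta_s .
\]
With \eqref{small}, \eqref{firstmom}, \eqref{Lambda} and \eqref{clock}, this gives
\begin{equation}\label{sumdelta}
\sum_{j\le n}|\delta_j|=O_{\P}\big(n\sqrt\theta\,\bar\tau\big)+o_{\P}(1).
\end{equation}

Suppose that $\Gamma\to0$ and $\theta\tau\le1$. Then $n\sqrt\theta\,\tau\to0$, so $\tau\to0$. Also $\tau\ne1/(K\mu\nu)$ for large $K$, because $\theta/(K\mu\nu)\to\infty$. Thus $\tau=\bar\tau$, and $d_K\to0$ by \eqref{sumdelta} and Lemma~\ref{l:crp}(1), applied conditionally on $\cE$.

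Suppose now that $\Gamma\to0$ and $\theta\tau>1$, so that $n^2/\theta\le n^2\tau\to0$. Let $F$ be the probability, given $\cG$, that two sampled individuals belong to the same family. Proposition~\ref{p:rep} for a sample of size two gives $F=\E[1/w_2\mid\cG]$. If $s_2\le T_2$, then $w_2\ge c\theta$. Moreover $\P(L(s)=2\mid\cG)\le h(s)$ by \eqref{jump}. By (R1) and Proposition~\ref{p:phases}(e),
\[
F\le\frac C\theta+2\sum\nolimits_{(T_2,\cT]}\beta_sh(s)\le C\Big(\frac1\theta+u_K\Big)\le C\tau .
\]
A union bound over pairs shows that the sample of size $n$ consists of singletons with high probability. The same holds under $\ESF_n(\theta)$, since $n^2/\theta\to0$. Hence $d_K\to0$.

\subsection{Lower bounds in point (1)}
Let $\theta\ge c$ and $\Gamma\ge c$. We have $K\tau\to\infty$. So the sample size $\lfloor\sqrt{K/\tau}\rfloor$ is $o(K)$, and for this size $\Gamma\to\infty$. By subsampling we may therefore assume that $n=o(K)$. Fix a small $\eta>0$ and put
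\[
\ell=\eta K\min\{\tau,1/n\},\qquad J=(\cT-\ell,\cT],\qquad
\Delta=\frac{n^2\theta}{n+\theta}\,\frac\ell K .
\]
Then $\ell\to\infty$ and $J\subset(T_2,\cT]$. By Proposition~\ref{p:phases}(d), with constants independent of $\eta$,
\begin{equation}\label{window}
\sum\nolimits_J\beta_s\asymp\ell/K,\qquad \sum\nolimits_J\beta_s(n+\vt(s))\le C\eta .
\end{equation}
Since $\sigma_n\asymp n\sqrt\theta/(n+\theta)$, we have
\[
\Delta/\sigma_n\asymp\eta\sqrt\theta\min\{n\tau,1\},\qquad \Delta\asymp\eta\min\{n^2\tau,\,n,\,n\theta\tau,\,\theta\}.
\]
Now $n^2\tau\ge\Gamma$, $n^2\theta\tau^2\ge\Gamma$ and $n\theta\tau\ge\sqrt{\theta\Gamma}$. Hence
\begin{equation}\label{signal}
\min\{\Delta,\ \Delta^2/\sigma_n^2\}\ge c\eta^2\min\{\Gamma,n,\theta\}.
\end{equation}

\smallskip\noindent\textbf{The deficit of singletons.}
Let $\cD=e_n-\E[M_1(n)\mid\cE]$, and let
\[
S=\sum_{j\ge(n+1)/2,\ s_j\in J}\frac{\theta(j-1)}{W_jw_j}.
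\]
For the indices in this sum, $\vt_j\le\theta/2$ and $\prod_{i>j}(1-1/w_i)\ge(j-1)/(n-1)\ge1/2$. Steps after $T_1$ have $\delta_j\ge0$. So (R1), \eqref{vj}, \eqref{Lambda} and \eqref{small} give
\[
\E\Big[\sum_j\delta_j^-\Bigm|\cG\Big]\le C\sqrt\theta\,\Lambda^+=o_{\P}(1).
\]
By Lemma~\ref{l:crp}(2),
\begin{equation}\label{deficit}
\cD\ge S/4-o_{\P}(\sigma_n).
\end{equation}

The terms of $S$ lie in $[0,1]$, and its compensator is
\[
\widehat S=\sum\nolimits_J\mathbf 1_{\{L(s)\ge(n+1)/2\}}\frac{\theta L(s)(L(s)-1)}{\theta+L(s)-1}\beta_s .
\]
By \eqref{window}, $\widehat S\le C\Delta$, and $\widehat S\ge c\Delta$ on the event $\{L(\cT-\ell)\ge(n+1)/2\}$. This event has conditional probability at least $1-C\eta$ given $\cG$, because \eqref{jump} and \eqref{window} give $\E[n-L(\cT-\ell)\mid\cG]\le C\eta n$. Also $\E[(S-\widehat S)^2\mid\cG]\le C\Delta$. The Chebyshev and Paley--Zygmund inequalities now yield
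\begin{equation}\label{Sbig}
\P(S\ge c\Delta\mid\cG)\ge\max\big\{1-C\eta-C/\Delta,\ c\min\{1,\Delta\}\big\}.
\end{equation}

If $n\le\theta$, then $n-e_n=n(n-1)/W_n\le2\sigma_n^2$. If $n>\theta$, then $1\vee2\theta\le C\sigma_n^2$. In both cases Lemma~\ref{l:crp}(3) gives
\begin{equation}\label{condvar}
\Var(M_1(n)\mid\cE)\le C(\sigma_n^2+\cD^+).
\end{equation}

\smallskip\noindent\textbf{The case $\theta\to\infty$, $\Gamma\to\infty$.}
Here $n\to\infty$, since $\Gamma\le n^2$. By \eqref{signal}, $\Delta\to\infty$ and $\Delta/\sigma_n\to\infty$. By \eqref{deficit}--\eqref{condvar} and Chebyshev's inequality, there is $c>0$ such that $M_1(n)\le e_n-c\Delta$ with probability at least $1-C\eta-o(1)$. Under $\ESF_n(\theta)$ this event has probability $O(\sigma_n^2/\Delta^2)\to0$. Letting $\eta\to0$ gives $d_K\to1$.

\smallskip\noindent\textbf{The general case.}
Keep $\eta$ fixed, and put
\[
\varsigma=\sigma_n+\sqrt\Delta,\qquad Z'=\frac{M_1(n)-e_n}{\varsigma},\qquad z=\frac{\cD}{\varsigma}.
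\]
By \eqref{signal}--\eqref{Sbig}, we have $\varsigma\ge c$, $z^-=o_{\P}(1)$ and $\P(z\ge c)\ge c$. Given $\cE$, the variable $Z'$ has mean $-z$ and variance at most $C(1+z^+)$.

Let $g(t)=A\arctan(t/A)$ with $A$ large, so that $|g'|\le1$, $|g''|\le1/A$ and $|g|\le2A$. Under $\ESF_n(\theta)$, Taylor's formula gives $\E g(Z')\ge-1/A$. For the sample, if $z\le A$, it gives
\[
\E[g(Z')\mid\cE]\le z^--\frac\pi4z^++\frac{C(1+z^+)}A\le z^--\frac{z^+}2+\frac CA .
\]
If $z>A$, then $\P(Z'>-A/2\mid\cE)\le C/A$ by Chebyshev's inequality, and so $\E[g(Z')\mid\cE]\le-1$. Therefore $\limsup\E g(Z')\le-c+C/A$, with $c$ and $C$ independent of $A$. For a large fixed $A$, the expectations of the bounded variable $g(Z')$ under the two laws stay apart. Thus $\liminf d_K>0$, which completes the proof of point (1).

\subsection{Proof of point (2)}
Let $\theta\to0$. Then $\tau=\bar\tau\wedge1$ for large $K$. Put $k=L(T_2)\vee1$. We first show that
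\begin{equation}\label{klevel}
n/k=O_{\P}(1+n\tau),\qquad k=O_{\P}(1/\tau).
\end{equation}
For an integer $m\ge1$, the sum of $1/(j(j-1))$ over the steps $j>m$ with $s_j>T_2$ has compensator between one and two times $\sum_{(T_2,\cT]}\beta_s\mathbf 1_{\{L(s)>m\}}$. For $m=1$ the sum equals $1/k-1/n$, so the first bound follows from \eqref{clock} and $k\ge1$. For general $m$ the sum is at most $1/m$, while its compensator is at least $c\tau$ on $\{k>m\}$. Hence $\P(k>m\mid\cG)\le C/(m\tau)$, which is the second bound.

We have $|p_j-q_j|\le|\vt_j-\theta|/w_j$. By (R1), \eqref{Lambda}, \eqref{firstmom} and Proposition~\ref{p:phases}(c),
\[
\E\Big[\sum_{j\le k}|p_j-q_j|\Bigm|\cG\Big]\le C\theta\big(\Lambda(\infty,T_1)+1\big)=O_{\P}(\theta).
\]
Moreover $\sum_{j>k}|p_j-q_j|\le\theta(1+\log(n/k))$. If $\theta\log(1+n\tau)\to0$, then \eqref{klevel} and Lemma~\ref{l:crp}(1) give $d_K\to0$.

For the converse, by subsampling we may assume that $\theta\log(n\tau)\to2c_0\in(0,\infty)$. Let $m=\sqrt{n\tau}$, so that $m\to\infty$ and $m\le\sqrt n$. Let $N$ be the number of tables with at most $m$ occupants. Under $\ESF_n(\theta)$, \eqref{watterson} gives $\E N\to c_0$ and $\E N(N-1)\to c_0^2$. Hence $\liminf\P(N\ge1)\ge c_0/(1+c_0)$.

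Consider now the sample, given $\cE$. The probability that some customer $j>k$ opens a table is at most $O(\eps)\theta(1+\log(n/k))$, which is $O(\eps)+o_{\P}(1)$ by \eqref{klevel}. Since all $\vt_i\le1$, a table opened by customer $j$ is stochastically larger than it would be in the constant environment $1$. In that environment its size follows a P\'olya urn, and equals $i$ with probability $\binom{n-i}{j-1}/\binom nj\le j/n$. So the expected contribution to $N$ of the tables opened by the first $k$ customers is at most
\[
\frac mn\Big(1+\sum_{j=2}^k\frac{2\theta j}{j-1}\Big)\le\frac{Cmk}n=O_{\P}(1/m).
\]
As $\eps$ is arbitrary, $\P(N\ge1)\to0$ for the sample, and $\liminf d_K>0$. \qed

\section{Proof of Theorem \ref{t:profile}}\label{s:p2}

Under the hypotheses, $\tau=\bar\tau$ for large $K$, and $\gamma_K\asymp n\sqrt\theta\,\tau=\sqrt\Gamma$. Theorem~\ref{t:threshold} settles the cases $\gamma_K\to0$ and $\gamma_K\to\infty$. We may thus assume that $\gamma_K\to\gamma\in(0,\infty)$. Then $n\asymp1/(\sqrt\theta\,\tau)$, and
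\[
(n+\theta)\tau\to0,\qquad \sigma_n^2\asymp\min\{\theta,n^2/\theta\}\to\infty .
\]
By \eqref{sumdelta}, $\sum_j|\delta_j|=O_{\P}(1)$. We check the other conditions needed to apply Lemma~\ref{l:lan}, with
\[
N=(n+\theta)\log K=o(K),\qquad T_0=\inf\{t:X(t)\ge N\}\wedge T_1,\qquad n'=L(T_0).
\]

\smallskip\noindent\textbf{Before $T_0$.}
We have $n\wedge X\le2n(X+\theta)/(X+n+\theta)$. By \eqref{lyap}, applied to $\log(X+n+\theta)$,
\[
\E\int_0^{T_0}(n\wedge X)\,ds\le Cn\log\log K.
\]
Hence (R1), \eqref{vj}, \eqref{Lambda} and \eqref{small} give
\begin{equation}\label{early}
\sum_{j\le n'}|\delta_j|=O_{\P}\Big(\frac{n\sqrt\theta\log\log K}K\Big)+o_{\P}(1)=o_{\P}(1).
\end{equation}

\smallskip\noindent\textbf{After $T_0$.}
By \eqref{lyap}, $1/(X+N_0)$ is a supermartingale up to $T_1$, with drift at most $-c/(X+1)$. Therefore $X\ge n$ on $[T_0,\cT]$ with high probability, and
\begin{equation}\label{invX}
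\E\int_{T_0}^{T_1}\frac{ds}{X+1}\le\frac CN .
\end{equation}
By (R2) and \eqref{clock}, $\sum_{(T_0,\cT]}\beta_s=O_{\P}(1/N+\tau)$. With \eqref{jump}, this gives
\[
\E[n-n'\mid\cG]\le n(n+2\theta)\sum\nolimits_{(T_0,\cT]}\beta_s=o_{\P}(n).
\]
So $n'/n\to1$ in probability.

For $j\ge n/2$ we have $|\delta_j|\le C/\sigma_n\to0$. We may therefore replace $\sum_{j>n'}\delta_j$ by its compensator, with an error $o_{\P}(1)$. By \eqref{vj}, this compensator is $\sum_{(T_0,\cT]}v_{L(s)}\beta_s(1-\vt(s)/\theta)$. On $(T_0,\cT]$ the ratio $v_{L(s)}/v_n$ tends to one uniformly, in probability. Since $X\ge n$ there, the estimates leading to \eqref{sumdelta} show that $v_n\sum_{(T_0,\cT]}\beta_s|1-\vt(s)/\theta|=O_{\P}(1)$. Hence
\begin{equation}\label{late}
\sum_{j>n'}\delta_j=v_n\sum\nolimits_{(T_0,\cT]}\beta_s\Big(1-\frac{\vt(s)}\theta\Big)+o_{\P}(1),\qquad
v_n\sim n\sqrt\theta\,\sqrt{\frac{n+2\theta}{n+\theta}}.
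\end{equation}

By Proposition~\ref{p:phases}, the interval $(T_1,T_2]$ contributes $O(v_n/K)=o(1)$ to the right side. The interval $(T_2,\cT]$ contributes
\begin{equation}\label{third}
(1+O(\eps))\,\frac{v_nf_a\ell_K}{\bar n_aK}.
\end{equation}
On $(T_0,T_1]$, as long as $X\ge n$, the terms are at most $Cv_n/(n\theta)\to0$. By (R2), this interval contributes
\[
\frac{b\,v_n}{\bar n_AK}\int_{T_0}^{T_1}\frac{-V}{X+1}\,ds+o_{\P}(1).
\]
By \eqref{Vbounds},
\[
\int_{T_0}^{T_1}\frac{-V}{X+1}\,ds=(\kappa+O(\eps))(T_1-T_0)+O\Big(\int_{T_0}^{T_1}\frac{\theta\,ds}{X+1}+\frac1n\int_0^{T_1}R\,ds\Big).
\]
After multiplication by $v_n/K$, the last term is $o_{\P}(1)$, by \eqref{invX}, \eqref{firstmom} and \eqref{small}.

It remains to estimate $T_1-T_0$. The drift of $\log(X+N_0)$ is $r+O(\theta/(X+1))$, and its bracket grows at rate $O(\theta/(X+1))$. Since $\theta/N\to0$, \eqref{invX} gives
\[
(S_{aA}+O(\eps))(T_1-T_0)=\log\frac{\eps K}N+o_{\P}(1)=\log\frac K{n+\theta}+o_{\P}(\log K).
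\]
As $v_n\log K/K$ is bounded, the interval $(T_0,T_1]$ contributes to \eqref{late} the amount
\[
(1+O(\eps))\,\frac{v_nf_a\kappa}{\bar n_AS_{aA}K}\log\frac K{n+\theta}+o_{\P}(1).
\]
Adding \eqref{third} and using \eqref{early}, we find $\sum_{j\le n}\delta_j=\gamma+O(\eps)+o_{\P}(1)$. This sum does not depend on $\eps$, so it converges to $\gamma$ in probability.

\smallskip\noindent\textbf{Conclusion.}
Apply Lemma~\ref{l:lan} conditionally on $\cE$, and average. The density of the law of the sample with respect to $\ESF_n(\theta)$ is within $C/A^2+o(1)$ of $\phi_A(\gamma,Z)$ in $L^1$. Under $\ESF_n(\theta)$, the variable $Z$ converges in law to a standard normal variable $\mathcal N$. Letting first $K$ and then $A$ tend to infinity, we obtain
\[
d_K\to\tfrac12\,\E\big|e^{-\gamma\mathcal N-\gamma^2/2}-1\big|=2\Phi(\gamma/2)-1 .
\]
This proves Theorem~\ref{t:profile}. \qed

\section{Proof of Theorem \ref{t:oldest}}\label{s:p3}

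We apply Proposition~\ref{p:rep} with $n=X(\cT)\asymp K$, so that $nP_i$ is the size of the $i$th table. Here $u_K\asymp\tau$ and $1/n=o(\tau)$. Define
\[
H_j=\prod_{i=j+1}^n\Big(1-\frac{\vt_i}{iw_i}\Big)\quad(1\le j\le n),\qquad H_0=0,\qquad G=H_1 .
\]
For $j\ge2$ we have $H_{j-1}/(j-1)=(1+1/w_j)H_j/j$. Hence, for $1\le k\le n$,
\begin{equation}\label{Hid}
G=\frac{H_k}k\prod_{j=2}^k\Big(1+\frac1{w_j}\Big),\qquad \frac{H_k}k=\frac1n+\sum_{j=k+1}^n\frac{H_j}{jw_j}.
\end{equation}
We will show that
\begin{equation}\label{goal}
\frac{G}{1/\theta+u_K}\to1\qquad\text{and}\qquad\sum_{j=2}^n\frac1{w_j^2}\to0\qquad\text{in probability}.
\end{equation}

\smallskip\noindent\textbf{Steps before $T_2$.}
Let $k=L(T_2)$. For $j\ge2$, we have $j\theta/W_j\le2(j\wedge\theta)$. So (R1), \eqref{Lambda}, \eqref{small} and Proposition~\ref{p:phases}(c) give
\[
\E\Big[\sum_{j=2}^k\Big|\frac1{w_j}-\frac1{W_j}\Big|\Bigm|\cG\Big]\le C\Lambda(\theta,T_1)+\frac{C\theta}K=o_{\P}(1).
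\]
Since $\prod_{j=2}^k(1+1/W_j)=(\theta+k)/(\theta+1)$, we deduce from \eqref{Hid} that
\begin{equation}\label{Gsplit}
G=(1+o_{\P}(1))\Big(\frac{H_k}\theta+\frac1n+\Sigma\Big),\qquad\text{where}\quad\Sigma=\sum_{j\ge2,\ s_j>T_2}\frac{H_j}{jw_j}.
\end{equation}
This also holds when $k=0$, by the second identity of \eqref{Hid} at level $1$.

\smallskip\noindent\textbf{Steps after $T_2$.}
By \eqref{jump}, at a birth time $s$ the conditional mean of $H_{L(s-)}$ is $(1-\beta_s\vt(s))H_{L(s)}$. So, given $\cG$, the process $H_{L(s)}/h(s)$ is a backward martingale on $[T_2,\cT]$, started from $1$.

Fix a large $A$. Let $s^*=T_2\vee(\cT-A/\lambda)$ and $J=(s^*,\cT]$. By (R1) and Proposition~\ref{p:phases}, the part $\Sigma^*$ of $\Sigma$ which comes from steps in $(T_2,s^*]$ satisfies
\begin{equation}\label{old}
\E[\Sigma^*\mid\cG]\le\sum\nolimits_{(T_2,s^*]}\beta_sh(s)\le Ce^{-A/2}\tau,
\end{equation}
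with $C$ independent of $A$. Indeed, this interval is empty unless $1/(K\lambda)\le C\tau$.

On $J$, with constants depending on $A$, we have
\[
h\ge c_A,\qquad\sum\nolimits_J\beta_s\le C_A\tau,\qquad\sum\nolimits_J\beta_s\vt(s)\le C_A.
\]
Run the chain backwards through $J$, and stop it if it reaches a level at most $k_0=\tau^{-2/3}$. Note that $n>k_0$. Before stopping, the increment of $H_L/h$ at a birth time $s$ has conditional variance at most $C_A\beta_s\vt(s)/k_0$. By Doob's inequality, $\sup|H_L-h|=o_{\P}(1)$ up to the stopping time.

The terms $H_j/(jw_j)$ collected before stopping are at most $2\tau^{4/3}$. Their sum has compensator $\sum\beta_sH_{L(s)}\le C_A\tau$, so the compensated sum has variance $O(\tau^{7/3})$. This sum is therefore $\sum\beta_sh(s)+o_{\P}(\tau)$, where the birth times are those visited before stopping. By \eqref{Hid}, at the end of the run $H_L/L=O_{\P}(\tau)$, hence $1/L=O_{\P}(\tau)$. Since $k_0\tau\to0$, with high probability the chain is not stopped. Thus
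\begin{equation}\label{young}
\P(L(s^*)>k_0)\to1,\qquad \Sigma-\Sigma^*=\sum\nolimits_J\beta_sh(s)+o_{\P}(\tau).
\end{equation}
Combining \eqref{old}, \eqref{young} and Proposition~\ref{p:phases}(e), and letting $A\to\infty$, we get
\[
\Sigma=(1+O(\eps)+o_{\P}(1))u_K.
\]

If $\lambda\ell_K\to0$, then $H_k\to1$ in probability, because $H_k\le1$ and $\E[H_k\mid\cG]=h(T_2)\to1$. If $\lambda\ell_K\ge c$, then $\theta u_K\ge c/\nu\to\infty$, and both $H_k/\theta$ and $1/\theta$ are $o(u_K)$. In either case \eqref{Gsplit} gives the first part of \eqref{goal}, since $G$ does not depend on $\eps$.

For the second part, as $w_j\ge j-1$, it suffices to show that $1/w_j\to0$ in probability for each fixed $j\ge2$. If $s_j\le T_2$, then $w_j\ge c\theta$. The event $\{s_j\in J\}$ has vanishing probability by \eqref{young}. If $s_j\in(T_2,s^*]$, then $H_j\ge G$ gives $1/w_j\le j\Sigma^*/G$. Since $G\ge c\tau$ with high probability, \eqref{old} makes this bound arbitrarily small in probability as $A\to\infty$. This proves \eqref{goal}.

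\smallskip\noindent\textbf{Conclusion.}
Fix $m\ge1$ and integers $r_1,\dots,r_m\ge0$ with sum $r$. Let $S_i$ be the size of the $i$th table, and write $S^{(r)}=S(S+1)\cdots(S+r-1)$. By \eqref{goal}, the conditional probability given $\cE$ that each of the first $m$ customers opens a table tends to one.

Condition on this event and on $\cE$. Seating customer $j>m$ multiplies the expectation of $\prod_{i\le m}S_i^{(r_i)}$ by $1+r/w_j$. By \eqref{goal} and \eqref{Hid}, the final value of this expectation is
\[
\prod_{i\le m}r_i!\ \prod_{j=m+1}^n\Big(1+\frac r{w_j}\Big)=(1+o_{\P}(1))\,(nG)^r\prod_{i\le m}r_i!\,.
\]
Since $nG\to\infty$ in probability, the conditional joint moments of $(S_i/(nG))_{i\le m}$ converge in probability to those of independent exponential variables of mean one. These moments determine the law. As $P_i=S_i/n$, the first part of \eqref{goal} completes the proof. \qed

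\appendix
\section{Technical results}

Write $(u)_k=u(u-1)\cdots(u-k+1)$. Under $\ESF_j(\theta)$, if $m=\sum_iik_i\le j$, the numbers $M_i$ of parts of size $i$ satisfy \cite{Watterson,ABT}
\begin{equation}\label{watterson}
\E\prod_i(M_i)_{k_i}=\frac{(j)_m}{(\theta+j-1)_m}\prod_i\Big(\frac\theta i\Big)^{k_i}.
\end{equation}
The expectation vanishes if $m>j$.

A linear birth and death process with individual birth rate $b_0$ and death rate $d_0>b_0$, started from $i$ individuals, is extinct at time $t$ with probability \cite{AN}
\begin{equation}\label{ext}
\Big(\frac{d_0(1-e^{-(d_0-b_0)t})}{d_0-b_0e^{-(d_0-b_0)t}}\Big)^i .
\end{equation}
For $i\asymp K$, its extinction time is therefore $\log K/(d_0-b_0)+O_{\P}(1)$.

The last lemma is a standard consequence of the exponential martingale inequality.

\begin{lem}\label{l:exp}
Let $\cM$ be a compensated sum of jumps bounded by $C$, with a continuous compensator, and suppose that $d\langle\cM\rangle_t\le CK\,dt$. For every $\eta>0$ there is $c>0$ such that, with high probability,
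\[
|\cM_{t'}-\cM_t|\le\eta\big(K+\langle\cM\rangle_{t'}-\langle\cM\rangle_t\big)\qquad\text{for all }0\le t\le t'\le e^{cK}.
\]
\end{lem}

\begin{proof}
Let $u=\min\{\eta,1/C\}$. Since $e^z-1-z\le z^2$ for $|z|\le1$, the processes $\exp(\pm u\cM-u^2\langle\cM\rangle)$ are supermartingales. For a fixed $t$, the inequality thus fails for some $t'\ge t$ with probability at most $2e^{-u\eta K}$. A union bound gives it for all integers $t\le e^{cK}$, if $c<u\eta$. For a real $t$, apply it on the intervals $[\lfloor t\rfloor,t]$ and $[\lfloor t\rfloor,t']$. This gives the result with $\eta$ replaced by $2(1+C)\eta$, which suffices.
\end{proof}

\end{document}
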